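# Optimal Calibration for Qubit Readout Error Mitigation with Bit-flip Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Readout errors can be removed from quantum expectation values in post-processing, but the detector must first be calibrated. Bit-flip averaging reduces a general $n$-qubit error model from about $4^n$ parameters to $2^n$. For general observables, existing guarantees still pay for estimating these parameters, unless the errors are rare or have a known structure. We show that this cost is unnecessary. After a simple change to the inversion formula, $\mathcal O(\kappa(n+1/\epsilon^2))$ calibration shots suffice to estimate any bounded observable to accuracy $\epsilon$ under arbitrarily correlated errors. Here $\kappa$ is the sampling overhead that remains even when the detector is known exactly. We prove a matching lower bound for every device with $\kappa\ge2$ whenever $\epsilon\le\min(n^{-1/2},1/12)$. For cross-talk made of independent flip processes of any range and weight, we also give a scheme with polynomial post-processing that never learns the error model.

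## I. Introduction

Readout is one of the main sources of error on present quantum processors, and its mitigation is a routine part of most experiments [1, 2]. The errors are usually described by a response matrix, which maps the error-free outcome distribution to the observed one. Calibration measurements are used to estimate this matrix, and its inverse is applied to the data. Cross-talk makes the task difficult, because a model that allows all correlations has exponentially many parameters.

Smith, Khosla, Self and Kim [3] reduced this cost with bit-flip averaging (BFA). Random qubits are flipped before each measurement, and the flips are undone in the recorded bits. The averaged detector then adds a random error string to the true outcome, with a distribution that does not depend on the state. They showed that this distribution can be estimated to accuracy $\epsilon$ from $\mathcal O(2^n/\epsilon^2)$ shots, a factor $2^n$ fewer than for the full matrix. For a typical error rate $p_e$ per qubit they estimated $\mathcal O(2^{nH(p_e)}/\epsilon^2)$ shots, where $H$ is the binary entropy.

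Inversion amplifies the calibration error. Let $\xi$ be the $\ell_1$ norm of a column of the inverse matrix. Koh, Koh and Thompson [4] showed that an error $D$ in total variation changes a mitigated observable of unit norm by at most $2\xi^2D/(1-2\xi D)$. The two results together guarantee a final accuracy $\epsilon$ from $\mathcal O(2^n\xi^4/\epsilon^2)$ calibration shots.

Better guarantees are known in special cases. Van den Berg, Minev and Temme [5] use the same randomisation to mitigate a Pauli observable by estimating one eigenvalue. Applied term by term to a general observable, their bound acquires the squared sum of the absolute Pauli coefficients, which can be $2^n$. Series expansions of the inverse [6–8] handle general observables when the total error probability $P$ is below $1/2$. For this case Xie et al. [8] prove that $\mathcal O((1-2P)^{-4}/\epsilon^2)$ error samples suffice to calibrate the series. At 2% error per qubit the condition fails beyond 34 qubits, and its extensions rely on splitting the noise into weaker parts [7, 8]. Other schemes assume pairwise correlations [9], small clusters [10] or a matrix product structure [11].

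Here we determine the calibration cost without any of these restrictions. We replace the reciprocal eigenvalues in the BFA inverse by a bias-corrected version, and show that the statistical errors in its $2^n$ entries do not accumulate in any fixed observable. At the accuracies stated in the abstract, calibration then costs no more than the experiment itself, up to a constant. A lower bound shows that neither cost can be reduced further. We then remove the exponential classical cost for a broad family of cross-talk models. All our results are analytic.

## II. Results

### A. Inverting the Response Matrix without Learning It

We use the model of Ref. [3]. Readout errors are classical and do not drift, the $\hat X$ gates and the state $|0\dots0\rangle$ are ideal, and fresh flips are drawn for every shot. For functions on $n$-bit strings we write

$$
(a*b)(x)=\sum_y a(y)\,b(x\oplus y),\qquad \langle a,b\rangle=\sum_x a(x)b(x),\qquad \chi_s(x)=(-1)^{s\cdot x},
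$$

and $\delta_x$ denotes the point mass at $x$.

Under BFA the response matrix acts as convolution with a distribution $p$ of error syndromes. Its eigenvalues are $\lambda_s=\langle\chi_s,p\rangle$. We assume only that none of them vanishes, which is necessary if every observable is to be recoverable. The inverse is then convolution with the vector $q$ satisfying $q*p=\delta_0$, and $\xi=\|q\|_1$.

Calibration measures $|0\dots0\rangle$ and gives $m$ independent syndromes $e_1,\dots,e_m$ drawn from $p$. The experiment gives $N$ independent outcomes $y_1,\dots,y_N$ drawn from $p*\rho$, where $\rho$ is the error-free outcome distribution. We wish to estimate

$$
\theta=\langle f,\rho\rangle,\qquad f=\sum_s c_s\chi_s,\qquad |f(x)|\le1 .
$$

The observable $f$ is otherwise arbitrary. It could be a parity, a cost function, or the indicator that a decoder succeeds.

If $p$ were known, we would average $q*f$ over the experimental outcomes. We define the overhead of the device as the largest second moment of this quantity,

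$$
\kappa=\max_{|f|\le1}\ \sum_e p(e)\,(q*f)(e)^2 . \tag{1}
$$

As shown in section IV A,

$$
\max\big(\xi,\ \max_s\lambda_s^{-2}\big)\le\kappa\le\xi^2 . \tag{2}
$$

For independent errors with probabilities $p_i<1/2$ we have $\kappa=\xi^2=\prod_i(1-2p_i)^{-2}$. With correlations, $\kappa$ can be exponentially smaller than the usual overhead $\xi^2$ (see the supplementary text).

Let $\hat\mu_s=N^{-1}\sum_t\chi_s(y_t)$, and let $\ell_s$ be the number of calibration shots with $\chi_s(e_i)=-1$. The inverse of Ref. [3] divides $\hat\mu_s$ by the empirical eigenvalue $1-2\ell_s/m$. We take $m=2d-1$ odd and use instead

$$
\hat\theta=\sum_s c_s\,\hat\mu_s\,\varphi(\ell_s),\qquad
\varphi(\ell)=\begin{cases}\displaystyle\binom m\ell^{-1}\sum_{j=0}^{\ell}\binom{m+1}{j}, & \ell<d,\\[3mm] -\varphi(m-\ell), & \ell\ge d.\end{cases} \tag{3}
$$

The function $\varphi$ has no adjustable parameters. It can be tabulated from

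$$
\varphi(0)=1,\qquad \varphi(\ell)=1+\frac{\ell}{m-\ell+1}\big(1+\varphi(\ell-1)\big)\quad(0<\ell<d). \tag{4}
$$

The circuits and Hadamard transforms are those of ordinary BFA.

Put $L=\max(0,\,2\log_2\sum_s|c_s|)$. Parseval's identity and the Cauchy–Schwarz inequality give $L\le n$.

**Result 1.** *For every invertible $p$, every $\rho$ and every $|f|\le1$, if $m\ge4\kappa(L+9)$ is odd, then*

$$
\sqrt{\mathbb E(\hat\theta-\theta)^2}\ \le\ \sqrt{\frac\kappa N}+2\sqrt{\frac\kappa m\Big(1+\frac\kappa N\Big)} . \tag{5}
$$

*In particular, the root-mean-square error is at most $\epsilon\le1$ when*

$$
m\ge\kappa\max\Big(4(n+9),\ \frac{20}{\epsilon^2}\Big),\qquad N\ge\frac{4\kappa}{\epsilon^2}. \tag{6}
$$

The proof is in sections IV B and IV C. The calibration data depend on neither the circuit nor the observable, so they can be reused. To make $B$ estimates accurate together with probability $1-\gamma$, one takes the median of $\mathcal O(\log(B/\gamma))$ independent repetitions, each with root-mean-square error $\epsilon/2$.

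The budget in Eq. (6) can be far too small to learn $p$, and most syndromes that occur in the experiment may never appear in calibration. The estimate is still accurate because, apart from an exponentially small remainder, its calibration error is a sum of uncorrelated terms, one for each subset of shots. Each shot in a subset multiplies the variance bound by $\pi\kappa/2$, whatever the number of qubits. The plain reciprocal would also produce terms in which a shot appears twice, and these have nonzero mean. The function $\varphi$ removes them.

Several ingredients come from statistics. The task is a deconvolution with an estimated error distribution [12]. The function $\varphi$ is a two-sided binomial analogue of the Mills-ratio estimator for the reciprocal of a Gaussian mean [13]. It is the unbiased estimator of a polynomial approximation to $1/\lambda$, a device familiar from functional estimation [14]. The subset expansion is Hoeffding's [15], and the factor $\pi/2$ comes from the little Grothendieck inequality [16].

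### B. Sample Complexity of Calibration on Every Device

We now show that $\kappa$ is the correct measure of cost for each individual device. We allow any procedure that chooses its calibration states adaptively, inserts $\hat X$ gates before readout and post-processes arbitrarily. We exclude re-encoding the experimental state with ancillas or entangling gates, since this changes the response matrix. By "the device $p$" we mean a detector whose response is convolution with $p$.

**Result 2.** *Let $p$ be any invertible device with $\kappa\ge2$, and let $\epsilon\le1/12$ and $\gamma<1/4$. There are an observable $|f|\le1$ and an invertible device $p'$, with*

$$
|p'(e)-p(e)|\le12\epsilon\,p(e)\ \text{ for all } e,\qquad \kappa(p')\le\frac{1+12\epsilon}{(1-4\epsilon)^2}\,\kappa ,
$$

*for which the following holds. Suppose a procedure estimates $\theta$ to within $\epsilon$ with probability at least $1-\gamma$, for all states and on both devices. Then, however large $N$ is,*

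$$
m\ \ge\ \frac{\kappa-1}{16\epsilon^2}\,\ln\frac1{4\gamma}. \tag{7}
$$

*The same lower bound holds for $N$, even if the device is known to be exactly $p$.*

The proof in section IV D is a two-point testing argument [17], as used in earlier lower bounds on the number of circuit runs in error mitigation [18].

For $\kappa\ge2$, $\epsilon\le\min(n^{-1/2},1/12)$ and $\gamma\le1/8$, Results 1 and 2 show that the optimal numbers of calibration shots and of experimental shots are both

$$
\Theta\Big(\frac{\kappa}{\epsilon^2}\log\frac1\gamma\Big). \tag{8}
$$

At 1% accuracy this covers up to $10^4$ qubits.

Table I compares the guarantees. In the range of Eq. (8), the general bound of Refs. [3, 4] improves by a factor of order $2^n\xi^4/\kappa\ge2^n\xi^2$. If the typical-case estimate of Ref. [3] is used for comparison, the factor is $2^{nH(p_e)}\xi^2$. When $P<1/2$ we have $\xi\le(1-2P)^{-1}$ [4], so in the same range the fourth power in the bound of Ref. [8] becomes a square.

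If $f$ depends only on some of the bits, or on some parities, Result 1 can be applied to those bits or parities alone, with their own $\kappa$. For a single Pauli observable this gives $\kappa=\lambda_s^{-2}$ and recovers the scaling of Ref. [5].

| Scheme | Errors | Observables | Calibration shots |
|---|---|---|---|
| BFA with direct inversion [3, 4] | any | any | $2^n\xi^4/\epsilon^2$ |
| Eigenvalue rescaling [5] | any | one Pauli | $1/(\lambda_s^2\epsilon^2)$ |
| Sampled series [8] | $P<1/2$ | any | $(1-2P)^{-4}/\epsilon^2$ |
| Result 1 | any | any | $\kappa(n+1/\epsilon^2)$ |
| Result 2 (lower bound) | any with $\kappa\ge2$ | worst case | $\kappa/\epsilon^2$ |

**Table I.** Calibration cost for a final accuracy $\epsilon$, up to constants and at fixed failure probability. The response matrix is assumed invertible and the observables bounded.

### C. Efficient Post-processing with Cross-talk

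For a general observable, evaluating Eq. (3) requires Hadamard transforms of length $2^n$, as does ordinary BFA. They can be avoided when

$$
|q(e)|\le\Gamma\,p(e)\quad\text{for all }e \tag{9}
$$

with a known constant $\Gamma$.

This condition holds for a large family of cross-talk models. Suppose that each nonzero string $z$ is added to the outcome independently, with some probability $\eta_z<1/2$. This is the bit-flip form of the Pauli–Lindblad model [19], but here all $2^n-1$ processes may be present, with unknown rates and no locality. If $p_i$ is the resulting error probability of qubit $i$, section IV A shows that Eq. (9) holds with

$$
\Gamma=\prod_i(1-2p_i)^{-1},\qquad\text{and that}\qquad p(0)\ge\Gamma^{-1/2}. \tag{10}
$$

Only an upper bound on this product of single-qubit quantities is needed. The total error probability may be close to one.

The scheme uses measured syndromes as candidate corrections and fits their weights on the experimental data. Split $2m$ calibration shots into $z_1,\dots,z_m$ and $e_1,\dots,e_m$, and define vectors in $\mathbb R^m$ by

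$$
\mathbf a(x)=\frac1{\sqrt m}\big(f(x\oplus z_j)\big)_{j=1}^m,\qquad \mathbf b(x)=\frac1m\sum_{i=1}^m\mathbf a(x\oplus e_i). \tag{11}
$$

Thus $\mathbf b$ is $\mathbf a$ with an extra layer of readout noise added in software. We seek weights that undo this layer, so that $\mathbf w\cdot\mathbf b\approx f$. The same weights applied to $\mathbf a$ then undo the physical noise.

Take $N\ge m$, and set $\tau=\Gamma\sqrt{2\ln(8N/m)/m}$ and $S(r)=\operatorname{sign}(r)\max(|r|-\tau,0)$. Starting from $\mathbf w_1=0$, make one pass through the experimental outcomes:

$$
\mathbf w_{t+1}=\mathbf w_t-S\big(\mathbf w_t\cdot\mathbf b(y_t)-f(y_t)\big)\,\mathbf b(y_t),\qquad
\hat\theta_{\rm fit}=\frac1N\sum_{t=1}^N\mathbf w_t\cdot\mathbf a(y_t). \tag{12}
$$

**Result 3.** *If Eq. (9) holds, then for every $\rho$ and every $|f|\le1$,*

$$
\mathbb E|\hat\theta_{\rm fit}-\theta|\ \le\ \tau+\frac{5\Gamma}{2\sqrt m}+\frac{9\Gamma}{2\sqrt{Np(0)}} . \tag{13}
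$$

*The computation uses $\mathcal O(Nm^2)$ evaluations of $f$, additions of $n$-bit strings and arithmetic operations.*

The proof is in section IV E. For the cross-talk models above we take $N=\lceil m\sqrt\Gamma\rceil$, and a mean error $\epsilon$ is reached with

$$
m=\mathcal O\big(\Gamma^2\ln(2\Gamma)/\epsilon^2\big). \tag{14}
$$

The shot counts depend on $n$ only through $\Gamma$, and $\Gamma^2$ is the overhead of an uncorrelated device with the same single-qubit error rates. If $f$ is efficiently computable, the running time is polynomial in $n$, $\Gamma$ and $1/\epsilon$.

Equation (12) is a standard online regression update [20], applied to random features [21]. Mitigation weights have previously been fitted using Clifford training circuits [22]. Here the training targets are the known values $f(y_t)$, so no further circuits are needed.

## III. Discussion

We have shown that the cost of calibrating a bit-flip-averaged detector is set by the overhead $\kappa$ and not by the number of parameters in its response matrix. The optimal cost is reached by replacing one scalar function in the usual post-processing. At a fixed error rate per qubit, $\kappa$ still grows exponentially with $n$. Result 2 shows that this growth is unavoidable for general observables, even with perfect knowledge of the device.

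Two questions remain open. We do not know whether the term $\kappa n$ in Eq. (6) is necessary at coarse accuracy, $\epsilon\gg n^{-1/2}$. There our bounds differ by a factor of order $n\epsilon^2$, and the series method [8] can be cheaper when $P<1/2$. We also do not know whether efficient post-processing is possible for every invertible device. Result 3 needs Eq. (9), uses more experimental shots than Result 1, and has a running time of fairly high degree.

Our guarantees concern expectation values from terminal measurements. As in other BFA schemes, errors in preparing $|0\dots0\rangle$ would be attributed to the detector and must be characterised separately. The estimators have not been tested numerically or on hardware.

## IV. Materials and Methods

We repeatedly use $\langle h,a*b\rangle=\langle h*a,b\rangle$ and $\langle\chi_s,a*b\rangle=\langle\chi_s,a\rangle\langle\chi_s,b\rangle$. In particular $\langle\chi_s,q\rangle=1/\lambda_s$, and the entries of $q$ sum to one.

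### A. Bounds on the overhead

Since $|q*f|\le\xi$, we have $\kappa\le\xi^2$. Taking $f=\chi_s$ gives $\kappa\ge\lambda_s^{-2}\ge1$. Let $e_*$ be the most likely syndrome. Then $1=(q*p)(0)\le\xi p(e_*)$. Choosing the signs of $f$ so that $(q*f)(e_*)=\xi$ gives $\kappa\ge p(e_*)\xi^2\ge\xi$. This proves Eq. (2).

In the cross-talk model, $p$ is the convolution of the factors $(1-\eta_z)\delta_0+\eta_z\delta_z$. Each factor has inverse $[(1-\eta_z)\delta_0-\eta_z\delta_z]/(1-2\eta_z)$. The triangle inequality therefore gives

$$
|q|\le\Gamma_0\,p,\qquad \Gamma_0=\prod_z(1-2\eta_z)^{-1}.
$$

The single-qubit rates satisfy $1-2p_i=\prod_{z:z_i=1}(1-2\eta_z)$. Every nonzero $z$ appears in at least one of these products, so $\Gamma_0\le\Gamma$. Since $(1-\eta)^2\ge1-2\eta$, we also have $p(0)\ge\prod_z(1-\eta_z)\ge\Gamma_0^{-1/2}$. This proves Eq. (10).

For independent errors $\xi\le\Gamma$, and the parity of all qubits has eigenvalue $1/\Gamma$. Equation (2) then gives $\kappa=\xi^2=\Gamma^2$.

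### B. Expansion of the corrected reciprocal

Let $\omega_1,\dots,\omega_m$ be independent signs with mean $\lambda\ne0$, of which $\ell$ are negative. For an integer $1\le K\le m$ define

$$
U_k=\binom mk^{-1}\sum_{|I|=k}\ \prod_{i\in I}\Big(1-\frac{\omega_i}{\lambda}\Big),\qquad R=\lambda\varphi(\ell)-\sum_{k=0}^{K-1}U_k , \tag{15}
$$

where $I$ runs over subsets of $\{1,\dots,m\}$. Both are functions of $\ell$, and $U_0=1$. We prove that

$$
\mathbb ER^2\le F(m\lambda^2),\qquad F(x)=2\sqrt x\left[\Big(\frac Kx\Big)^K+\exp\Big(-\frac x2\Big)\Big(1+\frac Kx\Big)^K\right]. \tag{16}
$$

Reversing all the signs together with $\lambda$ leaves $R$ unchanged, so we may take $\lambda>0$.

*A summation identity.* For a function $\psi$ on $\{0,\dots,m+1\}$ define

$$
(T\psi)(\ell)=\binom m\ell^{-1}\times\begin{cases}\ \ \sum_{j\le\ell}\binom{m+1}j\psi(j),&\ell<d,\\[1mm] -\sum_{j>\ell}\binom{m+1}j\psi(j),&\ell\ge d.\end{cases}
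$$

Then $\varphi=T1$. Let $\mathbb E_z$ and $\mathbb E'_z$ denote averages over the number of negative signs among $m$ and $m+1$ independent signs of mean $z$, respectively. Put $\alpha=(1+z)/2$ and $\beta=(1-z)/2$.

In $\mathbb E_z[T\psi]$, the coefficient of $\binom{m+1}j\psi(j)$ is $\sum_{\ell=j}^{d-1}\beta^\ell\alpha^{m-\ell}$ for $j<d$. It is zero for $j=d$, and $-\sum_{\ell=d}^{j-1}\beta^\ell\alpha^{m-\ell}$ for $j>d$. After multiplication by $z=\alpha-\beta$ these sums telescope, and

$$
z\,\mathbb E_z[T\psi]=\sum_j\binom{m+1}j\psi(j)\big[\beta^j\alpha^{m+1-j}-(\alpha\beta)^d\big]=\mathbb E'_z\psi-(1-z^2)^d\,\mathbb E'_0\psi . \tag{17}
$$

For $\psi\ge0$ and $z>0$, the same calculation for $|T\psi|$ replaces the square bracket by its absolute value. Hence

$$
z\,\mathbb E_z|T\psi|\le\mathbb E'_z\psi+(1-z^2)^d\,\mathbb E'_0\psi . \tag{18}
$$

*The remainder.* Setting $\psi=1$ in Eq. (17) gives $\mathbb E_z\varphi=[1-(1-z^2)^d]/z$. We also have $\mathbb E_zU_k=(1-z/\lambda)^k$. Summing the geometric series,

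$$
z\,\mathbb E_zR=\lambda\big[(1-z/\lambda)^K-(1-z^2)^d\big].
$$

Now let $\psi$ be the statistic $U_K$ formed from $m+1$ signs. Then $\mathbb E'_z\psi=(1-z/\lambda)^K$, and Eq. (17) gives $\mathbb E_zR=\lambda\mathbb E_z[T\psi]$ for all $z$. The polynomials $\beta^\ell\alpha^{m-\ell}$ are linearly independent, so

$$
R=\lambda\,T\psi .
$$

*Its second moment.* By Eq. (4) and induction, $\varphi$ is positive and increasing for $\ell<d$. Therefore

$$
|\varphi|\le\varphi(d-1)\le4^d\Big/\binom{2d}d\le2\sqrt d\le2\sqrt m .
$$

The Cauchy–Schwarz inequality gives $(T\psi)^2\le|\varphi|\,|T(\psi^2)|$ pointwise. With $x=m\lambda^2$, Eq. (18) then yields

$$
\mathbb ER^2\le2\sqrt x\,\big[\mathbb E'_\lambda\psi^2+(1-\lambda^2)^d\,\mathbb E'_0\psi^2\big]. \tag{19}
$$

When the signs have mean $\lambda$, the products that make up $\psi$ are mutually orthogonal. Thus

$$
\mathbb E'_\lambda\psi^2=(\lambda^{-2}-1)^K\Big/\binom{m+1}K\le(K/x)^K .
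$$

When they have mean zero, the monomials $\prod_{i\in J}\omega_i$ are orthonormal. A monomial of degree $j$ has coefficient $(-\lambda)^{-j}\binom Kj/\binom{m+1}j$ in $\psi$. Using $\binom Kj/\binom{m+1}j\le(K/m)^j$,

$$
\mathbb E'_0\psi^2=\sum_{j=0}^K\lambda^{-2j}\binom Kj^2\Big/\binom{m+1}j\le\sum_{j=0}^K\binom Kj(K/x)^j=(1+K/x)^K .
$$

Finally $(1-\lambda^2)^d\le\exp(-x/2)$. Substituting these three bounds in Eq. (19) proves Eq. (16).

### C. Derivation of the mitigation error bound

We now prove Result 1. Write $\|Z\|=(\mathbb EZ^2)^{1/2}$ for a random variable $Z$, and set

$$
A=\sqrt{1+\kappa/N},\qquad K=\lfloor m/(4\kappa)\rfloor .
$$

The hypothesis gives $K\ge9$ and $K\ge L+8$. Since $\kappa\ge1$, we also have $K\le m/4$.

*The experimental data.* Define the random function

$$
G(x)=\frac1N\sum_t(q*f)(y_t\oplus x)=\sum_sG_s\chi_s(x),\qquad G_s=\frac{c_s\hat\mu_s}{\lambda_s}.
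$$

It is independent of the calibration data. Its mean is $(f*\rho)(x)$, which lies in $[-1,1]$ and equals $\theta$ at $x=0$.

Each $y_t$ is an error-free outcome plus an independent syndrome, and every translate of $f$ is bounded by one. Conditioning on the error-free outcome and using Eq. (1), each variable $(q*f)(y_t\oplus x)$ has second moment at most $\kappa$. The same argument applies with $\chi_s$ in place of $f$. Hence

$$
\|G(0)-\theta\|\le\sqrt{\kappa/N},\qquad\|G(x)\|\le A,\qquad\|G_s\|\le A|c_s| . \tag{20}
$$

*The expansion.* Let $X_i=\delta_0-q*\delta_{e_i}$. These vectors are independent, have mean zero, and satisfy $\langle\chi_s,X_i\rangle=1-\chi_s(e_i)/\lambda_s$. Let $X_I$ be the convolution of the $X_i$ with $i\in I$.

We have $\hat\theta=\sum_sG_s\lambda_s\varphi(\ell_s)$. Apply Eq. (15) to each $s$ with $\omega_i=\chi_s(e_i)$, and call the remainder $R_s$. This gives the exact identity

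$$
\hat\theta=G(0)+Y+\sum_sG_sR_s,\qquad Y=\sum_{k=1}^{K-1}\binom mk^{-1}\sum_{|I|=k}\langle G,X_I\rangle . \tag{21}
$$

*The main term.* We use the little Grothendieck inequality [16]. It states that for a real positive semidefinite matrix $C$, and vectors $u_z$ of norm at most one in a real Hilbert space,

$$
\sum_{z,z'}C_{zz'}\,u_z\cdot u_{z'}\le\frac\pi2\max_{h(z)=\pm1}\sum_{z,z'}C_{zz'}h(z)h(z') . \tag{22}
$$

Take $C_{zz'}=\mathbb E[X_1(z)X_1(z')]$. The quadratic form on the right is then the variance of $(q*h)(e_1)$, which is at most $\kappa$.

Let $Z_0=G$ and $Z_k=Z_{k-1}*X_k$. Since $X_k$ is independent of $Z_{k-1}$,

$$
\|Z_k(x)\|^2=\sum_{z,z'}C_{zz'}\,\mathbb E\big[Z_{k-1}(x\oplus z)Z_{k-1}(x\oplus z')\big]\le\frac{\pi\kappa}2\max_{x'}\|Z_{k-1}(x')\|^2 .
$$

Here Eq. (22) is applied in the Hilbert space of square-integrable random variables. For $|I|=k$, the variable $\langle G,X_I\rangle$ has the same distribution as $Z_k(0)$. Induction therefore gives

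$$
\|\langle G,X_I\rangle\|^2\le A^2(\pi\kappa/2)^{k}. \tag{23}
$$

If $I\ne J$, some $X_i$ appears in only one of $\langle G,X_I\rangle$ and $\langle G,X_J\rangle$. It enters linearly, has mean zero and is independent of everything else, so the two variables are orthogonal. Thus

$$
\|Y\|^2\le A^2\sum_{k=1}^{K-1}(\pi\kappa/2)^k\Big/\binom mk .
$$

The ratio of consecutive terms is $(\pi\kappa/2)(k+1)/(m-k)$. This is at most $\pi/6$, because $\kappa K\le m/4$ and $m-K\ge3m/4$. It follows that

$$
\|Y\|\le A\sqrt{\frac{\pi/2}{1-\pi/6}\cdot\frac\kappa m}\le1.82\,A\sqrt{\frac\kappa m}. \tag{24}
$$

*The remainder.* Put $x_0=m/\kappa$, so that $4K\le x_0<4(K+1)$. By Eq. (2), $m\lambda_s^2\ge x_0$ for every $s$. The function $F$ is decreasing for $x\ge1$, and $\tfrac54\exp(-2)<\tfrac14$. Hence

$$
\|R_s\|^2\le F(x_0)\le4\sqrt{x_0}\;4^{-K}.
$$

Each $R_s$ is independent of $G_s$. The triangle inequality and Eq. (20) give

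$$
\Big\|\sum_sG_sR_s\Big\|^2\le A^2\,2^L\cdot4\sqrt{x_0}\,4^{-K}\le\frac{A^2}{x_0}\cdot\frac{(K+1)^{3/2}\,2^{-K}}{8}\le\frac{A^2}{100\,x_0}. \tag{25}
$$

The second step uses $L\le K-8$ and $x_0^{3/2}\le8(K+1)^{3/2}$, and the third uses $K\ge9$. Inserting Eqs. (20), (24) and (25) in Eq. (21) proves Eq. (5). Under Eq. (6), each of the two terms in Eq. (5) is at most $\epsilon/2$. ∎

### D. Derivation of the lower bound

To prove Result 2 we build a change in the detector that is cancelled exactly by a change in the state.

*The second device.* Choose $|f|\le1$ to maximise the variance of $(q*f)(e)$ with $e$ drawn from $p$, and call the maximum $V$. The mean of this variable is $f(0)$ for every $f$, so $V\ge\kappa-1$. Define

$$
g=q*f-f(0),\qquad p'(e)=p(e)\Big(1+\frac{4\epsilon}Vg(e)\Big).
$$

By Eq. (2), $|g|\le\kappa+1$. For $\kappa\ge2$ this gives $4\epsilon|g|/V\le12\epsilon\le1$. Since $g$ has mean zero, $p'$ is a probability distribution with the stated closeness to $p$. Its relative entropy is bounded by its chi-squared divergence:

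$$
\mathrm{KL}(p'\|p)\le(4\epsilon/V)^2\,V=16\epsilon^2/V. \tag{26}
$$

Let $v=q*(p'-p)$, so that $p'=p*(\delta_0+v)$. For any $|h|\le1$, the Cauchy–Schwarz inequality gives

$$
\langle h,v\rangle=\frac{4\epsilon}V\operatorname{Cov}_p(q*h,\,q*f)\le4\epsilon ,
$$

with equality at $h=f$. Therefore $\|v\|_1=\langle f,v\rangle=4\epsilon$.

By the geometric series, $\delta_0+v$ has a convolution inverse $u$ with $\|u\|_1\le(1-4\epsilon)^{-1}$. The inverse of $p'$ is $q*u$. Using $|u*h|\le(1-4\epsilon)^{-1}$ and $p'\le(1+12\epsilon)p$ in Eq. (1) gives the stated bound on $\kappa(p')$.

*The two states.* The entries of $v$ sum to zero, so its positive and negative parts $v_+$ and $v_-$ each have mass $2\epsilon$. Define

$$
\rho'=(1-2\epsilon)\sum_{k\ge0}v_-^{*k},\qquad\rho=(\delta_0+v)*\rho'=(1-2\epsilon)\delta_0+v_+*\rho' .
$$

Both are nonnegative and have total mass one, and $p*\rho=p'*\rho'$. The distribution $\rho'$ consists of $(1-2\epsilon)\delta_0$ and a nonnegative part of mass $2\epsilon$. Hence

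$$
\langle f,\rho\rangle-\langle f,\rho'\rangle=\langle f,v*\rho'\rangle\ge(1-2\epsilon)4\epsilon-2\epsilon\cdot4\epsilon>2\epsilon . \tag{27}
$$

*Testing.* By Eq. (27), an accurate procedure distinguishes $(p,\rho)$ from $(p',\rho')$ with both error probabilities at most $\gamma$. The experimental outcomes have the same distribution in the two cases. A calibration shot on any chosen state can be simulated from one syndrome, by drawing the ideal outcome and adding the syndrome to it. The relative entropy between the complete records is therefore at most $m\,\mathrm{KL}(p'\|p)$.

The Bretagnolle–Huber inequality [17] states that the two error probabilities of any test sum to at least $\frac12\exp(-\mathrm{KL})$. With Eq. (26) this gives $2\gamma\ge\frac12\exp(-16m\epsilon^2/V)$, which implies Eq. (7).

For the bound on $N$, compare $\rho$ and $\rho'$ on the known device $p$. The observed distributions are $p*\rho=p'*\rho'$ and $p*\rho'$. By data processing their relative entropy is at most $\mathrm{KL}(p'\|p)$, and the same argument applies. ∎

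### E. Derivation of the regression error bound

We prove Result 3. The vectors in Eq. (11) have Euclidean length $|\mathbf a|,|\mathbf b|\le1$. Write $\sigma=p*\rho$ and $r_t(x)=\mathbf w_t\cdot\mathbf b(x)-f(x)$.

*Good weights exist.* For the analysis only, define $w^*_j=q(z_j)/(\sqrt m\,p(z_j))$. By Eq. (9), $|\mathbf w^*|\le\Gamma$. The corresponding residual is

$$
r^*(x)=\mathbf w^*\cdot\mathbf b(x)-f(x)=\frac1{m^2}\sum_{i,j}\left[\frac{q(z_j)}{p(z_j)}f(x\oplus z_j\oplus e_i)-f(x)\right].
$$

Each summand has mean $(q*p*f)(x)-f(x)=0$ and lies in an interval of length $2\Gamma$.

Following Hoeffding [23], group the summands by the value of $i-j$ modulo $m$. This writes $r^*(x)$ as an average of $m$ means, each of $m$ independent terms. Hoeffding's lemma and convexity give $\mathbb E\exp(\zeta r^*(x))\le\exp(\zeta^2\Gamma^2/(2m))$ for all real $\zeta$. Hence $\Pr(|r^*(x)|>u)\le2\exp(-mu^2/(2\Gamma^2))$, and for every $x$,

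$$
\mathbb E\,S(r^*(x))^2\le\int_0^\infty4u\exp\Big(-\frac{m(\tau^2+u^2)}{2\Gamma^2}\Big)du=\frac{4\Gamma^2}m\exp\Big(-\frac{m\tau^2}{2\Gamma^2}\Big)=\frac{\Gamma^2}{2N}. \tag{28}
$$

*The fitted residuals are small.* We use the usual potential argument for online regression [20]. Let $S_t=S(r_t(y_t))$ and $S_t^*=S(r^*(y_t))$. The definition of $S$ gives

$$
S_t\,r_t(y_t)=S_t^2+\tau|S_t|,\qquad S_t\,r^*(y_t)\le|S_t|(\tau+|S_t^*|).
$$

Therefore

$$
\begin{aligned}
|\mathbf w_{t+1}-\mathbf w^*|^2-|\mathbf w_t-\mathbf w^*|^2&=-2S_t\big(r_t(y_t)-r^*(y_t)\big)+S_t^2|\mathbf b(y_t)|^2\\
&\le-S_t^2+2|S_t||S_t^*|\ \le\ -\tfrac12S_t^2+2(S_t^*)^2 .
\end{aligned}
$$

Each $y_t$ is independent of the calibration data, so Eq. (28) applies to $S_t^*$. Summing over $t$ gives

$$
\sum_t\mathbb ES_t^2\le4\Gamma^2,\qquad\mathbb E|\mathbf w_t-\mathbf w^*|^2\le2\Gamma^2,\qquad\big(\mathbb E|\mathbf w_t|^2\big)^{1/2}\le(1+\sqrt2)\Gamma\le\tfrac52\Gamma . \tag{29}
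$$

*The error.* Put $\bar{\mathbf a}=\sum_y\sigma(y)\mathbf a(y)$ and $\bar{\mathbf b}=\sum_x\rho(x)\mathbf b(x)$. Then

$$
\hat\theta_{\rm fit}-\theta=\frac1N\sum_t\mathbf w_t\cdot\big(\mathbf a(y_t)-\bar{\mathbf a}\big)+\frac1N\sum_t\mathbf w_t\cdot(\bar{\mathbf a}-\bar{\mathbf b})+\frac1N\sum_t\langle r_t,\rho\rangle . \tag{30}
$$

The outcome $y_t$ is independent of the calibration data and of $\mathbf w_t$. The first sum therefore consists of martingale differences, with conditional variances at most $|\mathbf w_t|^2$. By Eq. (29), the first term has mean absolute value at most $5\Gamma/(2\sqrt N)$.

Given the $z_j$, the vector $\bar{\mathbf b}$ is an average of $m$ independent vectors of length at most one and mean $\bar{\mathbf a}$. Thus $\mathbb E|\bar{\mathbf a}-\bar{\mathbf b}|^2\le1/m$. By the Cauchy–Schwarz inequality, the second term has mean absolute value at most $5\Gamma/(2\sqrt m)$.

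For the third term, $\sigma\ge p(0)\rho$ pointwise, so

$$
|\langle r_t,\rho\rangle|\le\tau+\Big(\frac1{p(0)}\sum_x\sigma(x)S(r_t(x))^2\Big)^{1/2}.
$$

The sum over $x$ has expectation $\mathbb ES_t^2$. By Jensen's inequality and Eq. (29), the third term has mean absolute value at most $\tau+2\Gamma/\sqrt{Np(0)}$. Adding the three bounds and using $p(0)\le1$ proves Eq. (13). ∎

## References

1. Z. Cai et al., Quantum error mitigation, Rev. Mod. Phys. **95**, 045005 (2023).
2. H.-Z. Li et al., Practical error suppression and mitigation for reliable quantum computing, arXiv:2608.20453.
3. A. W. R. Smith, K. E. Khosla, C. N. Self and M. S. Kim, Qubit readout error mitigation with bit-flip averaging, arXiv:2106.05800.
4. J. M. Koh, D. E. Koh and J. Thompson, Readout error mitigation for mid-circuit measurements and feedforward, arXiv:2406.07611.
5. E. van den Berg, Z. K. Minev and K. Temme, Model-free readout-error mitigation for quantum expectation values, arXiv:2012.09738.
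6. K. Wang, Y.-A. Chen and X. Wang, Measurement error mitigation via truncated Neumann series, arXiv:2103.13856.
7. A. Hashim et al., Quasi-probabilistic readout correction of mid-circuit measurements for adaptive feedback via measurement randomized compiling, arXiv:2312.14139.
8. H. Xie, N. Yoshioka, K. Tsubouchi and Y. Li, Noise-agnostic unbiased quantum error mitigation for logical qubits, arXiv:2504.12864.
9. S. Bravyi, S. Sheldon, A. Kandala, D. C. McKay and J. M. Gambetta, Phys. Rev. A **103**, 042605 (2021).
10. F. B. Maciejewski, F. Baccari, Z. Zimborás and M. Oszmaniec, Quantum **5**, 464 (2021).
11. Y. Guo and S. Yang, Tensor network characterization and mitigation of readout errors, arXiv:2606.25974.
12. M. H. Neumann, J. Nonparametr. Stat. **7**, 307 (1997); J. Johannes, Deconvolution with unknown error distribution, arXiv:0705.3482.
13. V. G. Voinov, Sankhyā B **47**, 354 (1985); I. Andrews and T. B. Armstrong, Quant. Econ. **8**, 479 (2017).
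14. O. Lepski, A. Nemirovski and V. Spokoiny, Probab. Theory Relat. Fields **113**, 221 (1999).
15. W. Hoeffding, Ann. Math. Stat. **19**, 293 (1948).
16. Yu. Nesterov, Optim. Methods Softw. **9**, 141 (1998); G. Pisier, Grothendieck's theorem, past and present, Bull. Amer. Math. Soc. **49**, 237 (2012).
17. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), chapter 2.
18. R. Takagi, H. Tajima and M. Gu, Phys. Rev. Lett. **131**, 210602 (2023).
19. E. van den Berg, Z. K. Minev, A. Kandala and K. Temme, Nat. Phys. **19**, 1116 (2023).
20. N. Cesa-Bianchi, P. M. Long and M. K. Warmuth, IEEE Trans. Neural Netw. **7**, 604 (1996); K. Crammer et al., J. Mach. Learn. Res. **7**, 551 (2006).
21. A. Rahimi and B. Recht, Weighted sums of random kitchen sinks, Adv. Neural Inf. Process. Syst. **21** (2008).
22. A. Strikis, D. Qin, Y. Chen, S. C. Benjamin and Y. Li, Learning-based quantum error mitigation, arXiv:2005.07601.
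23. W. Hoeffding, J. Amer. Stat. Assoc. **58**, 13 (1963).

## Supplementary Text

### SI. Examples of the overhead with correlated errors

*Unstructured cross-talk.* Let $\nu$ be any distribution on nonzero strings. Suppose each shot suffers a Poisson number of error events, with mean one, and each event adds a string drawn from $\nu$. In terms of the convolution exponential, $p=\exp(\nu-\delta_0)$ and $q=\exp(\delta_0-\nu)$. Hence $\kappa\le\xi^2\le\exp(4)<55$ for all $n$ and all $\nu$.

This family has $2^n-2$ free parameters and no locality. When $\nu$ is widely spread, the total error probability is close to $1-\exp(-1)>1/2$. Result 1 nevertheless needs only $\mathcal O(n+1/\epsilon^2)$ calibration shots. Comparing the two exponential series shows that Eq. (9) holds with $\Gamma=\exp(2)$, and $p(0)\ge\exp(-1)$. Result 3 therefore needs only $\mathcal O(1/\epsilon^2)$ shots of either kind.

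*A device with $\kappa$ much smaller than $\xi^2$.* Divide the qubits into $n/2$ pairs. Independently for each pair, replace its outcome by two uniformly random bits with probability $1/2$. For one pair,

$$
p=\tfrac18(5,1,1,1),\qquad q=\tfrac14(7,-1,-1,-1).
$$

The whole device therefore has $\xi^2=(25/4)^{n/2}$.

Let $h$ map the four strings of one pair to vectors of length at most one in a Hilbert space, and let $\bar h$ be its uniform average. Then $q*h=2h-\bar h$, and

$$
\sum_ep(e)\,|(q*h)(e)|^2\le\tfrac12\big(2+|\bar h|\big)^2+\tfrac12\big(4-3|\bar h|^2\big)=5-\big(1-|\bar h|\big)^2\le5 .
$$

Apply this bound to one pair at a time, regarding the result of the earlier steps as a vector in the space of square-integrable functions of the earlier syndromes. This gives $\kappa\le5^{n/2}$. The optimal cost on this device is thus smaller than $\xi^2/\epsilon^2$ by a factor of at least order $(5/4)^{n/2}$.
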